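\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\wron}{\mathrm{wr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\reg}[1]{#1_{\mathrm{reg}}}

\title{Linear Projections of Grassmannians:\\ When a Wronskian Determines Its Subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the degree of every linear projection of a Grassmannian, in its Pl\"ucker embedding, from a center disjoint from it. Such a projection is birational onto its image, with two exceptions: either the image is a linear space, or the projection has degree two and identifies each subspace with its symplectic complement. From this, we obtain the degree of the Wronski map of every linear ordinary differential operator, which answers two questions of Huang, Petroulakis, Sottile and Zelenko. We also count the feedback laws that give a nondegenerate linear system the same poles, and we show that a general projection of a smooth variety of small codimension is determined by its ramification divisor.
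\end{abstract}

\section{Introduction}

Several inverse problems ask to recover a linear subspace from a determinant. One may wish to recover a space of solutions of a differential equation from its Wronskian, a feedback law from the poles of the closed-loop system \cite{BB}, or a center of projection from a ramification divisor \cite{DDP}. In each case, the determinant is linear in the Pl\"ucker coordinates of the subspace. The problem therefore concerns a linear projection of a Grassmannian, and the number of solutions for general\footnote{A property holds at a \emph{general} point of a variety if it holds on a dense Zariski open subset. All varieties are complex.} attainable data is the \emph{degree} of this projection onto its image.

The classical instance is the Wronski map on $m$-dimensional spaces of polynomials of degree less than $n$. It maps the Grassmannian onto a projective space, and its degree is that of the Grassmannian \cite{EH}. Once the target has larger dimension, a general projection has degree one. The projections above, however, are far from general. Huang, Sottile and Zelenko \cite{HSZ} found that self-adjoint differential operators and symmetric control systems give projections of even degree, because a subspace and its complement for a suitable symplectic form have the same image. They also showed that every projection of degree two is \emph{self-adjoint} in this sense.

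This left open all higher degrees, where there is no covering involution to start from. Huang, Petroulakis, Sottile and Zelenko \cite{HPSZ} asked the following.
\begin{enumerate}
\item For which operators of order $n$, and which $1<m<n-1$, does the Wronski map on $m$-dimensional spaces of solutions have degree greater than one?
\item If $n=2m$ and the degree is greater than two, must the operator be equivalent to a self-adjoint one?
\end{enumerate}
They proved that a projection of $\Gr(3,\CC^6)$ of degree greater than one is self-adjoint, provided that its center has dimension at most five. To our knowledge, this is the strongest earlier result. In this work, we treat all Grassmannians and centers of all dimensions, and we answer both questions. The next example shows the three behaviors that occur.

\begin{exmp}\label{ex:exp}
For a set $A$ of six complex numbers, let $V$ be the span of the functions $e^{\alpha t}$ with $\alpha\in A$. The Grassmannian of three-dimensional subspaces of $V$ has dimension $9$ and degree $42$. The Wronskians of these subspaces span a space with basis $e^{\sigma t}$, where $\sigma$ ranges over the sums of three distinct elements of $A$. Our results give the following table.
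\begin{center}
\begin{tabular}{c|c|c|c}
$A$ & target & degree of the Wronski map & image\\ \hline
$\{0,1,2,3,4,5\}$ & $\PP^9$ & $42$ & all of $\PP^9$\\
$\{0,1,2,4,5,6\}$ & $\PP^{10}$ & $2$ & hypersurface of degree $21$\\
$\{0,1,2,3,4,6\}$ & $\PP^{10}$ & $1$ & hypersurface of degree $42$
\end{tabular}
\end{center}
The first set is an arithmetic progression, the second is symmetric about its mean, and the third is neither. In the last two rows, the center has dimension eight. The other divisors $3,6,7,14,21$ of $42$ never occur as degrees.
\hfill$\diamondsuit$
\end{exmp}

\subsection{Overview of Main Results}

Throughout, $V$ is a complex vector space of dimension $n$, and $2\le m\le n-2$. We write
\begin{equation}
G:=\Gr(m,V),\qquad d:=\dim G=m(n-m),\qquad N:=\deg G=d!\prod_{i=0}^{m-1}\frac{i!}{(n-m+i)!}.
\end{equation}

\begin{thm}[Main Result, informal version]\label{thm:informal}
A linear projection of $G$ from a center disjoint from $G$ falls into one of three cases.

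\textbf{Case 1:} The target has dimension $d$. Then the degree is $N$.

\textbf{Case 2:} The target has larger dimension, and the projection is self-adjoint. Then the degree is exactly two.

\textbf{Case 3:} Neither of these holds. Then the degree is one.
\end{thm}

The precise statement is Theorem~\ref{thm:main}. For Wronski maps, we also determine when Case~1 occurs: unless $(m,n)=(2,4)$, it occurs only for symmetric powers of second-order operators (Proposition~\ref{prop:span}). Together, these give the degree of every Wronski map (Theorem~\ref{thm:wronski}). The applications to pole placement and to ramification divisors are Corollary~\ref{cor:pole} and Theorem~\ref{thm:ram}.

Our proof follows the strategy by which Hwang and Mok \cite{HM99} solved Lazarsfeld's problem. They showed that a finite surjective morphism from a rational homogeneous space of Picard number one onto a \emph{smooth} variety is an isomorphism, unless the target is a projective space. Their idea is to pull back the tangent directions of minimal rational curves on the target, and to prove that the result is invariant under the isotropy group. Their theorem does not apply to our images, whose normalizations can be singular. Two observations let us carry the idea over. First, a general line of $G$ maps to a line that avoids the singularities of the normalization. Second, a variety containing lines in all tangent directions at a smooth point is linear, so no characterization of projective space is needed.

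\section{Background}

This section fixes notation and states the results that we use on projections (Section~\ref{sec:proj}), on Grassmannians (Section~\ref{sec:grass}) and on rational curves (Section~\ref{sec:free}).

\subsection{Linear projections}\label{sec:proj}

We view $G$ inside $\PP(\bigwedge^mV)$. Let $Z\subseteq\bigwedge^mV$ be a linear subspace with $\PP(Z)\cap G=\emptyset$. The projection with \emph{center} $\PP(Z)$ is the finite morphism
\begin{equation}
\pi=\pi_Z\colon G\longrightarrow\PP\big(\textstyle\bigwedge^mV/Z\big).
\end{equation}
Its image $X:=\pi(G)$ has dimension $d$ and spans the target. Thus $\operatorname{codim}Z\ge d+1$, with equality if and only if $X$ is a linear space. The number of preimages of a general point of $X$ is denoted by $\deg\pi$, and it satisfies
\begin{equation}\label{eq:degree}
\deg\pi\cdot\deg X=N.
\end{equation}
We call $\pi$ \emph{self-adjoint} if $n=2m$ and there is a symplectic form on $V$ such that $\pi(W^\perp)=\pi(W)$ for all $W\in G$.

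\subsection{Grassmannians}\label{sec:grass}

The tangent space of $G$ at $W$ is $\Hom(W,V/W)$. The stabilizer of $W$ in $\GL(V)$ acts on it through $\GL(W)\times\GL(V/W)$. The nonempty closed invariant subsets are the determinantal varieties
\begin{equation}
D_j(W):=\{v\in\Hom(W,V/W)\mid\operatorname{rank}v\le j\},\qquad 0\le j\le\min\{m,n-m\}.
\end{equation}
Their dimensions $j(n-j)$ are pairwise distinct. For $1\le j<\min\{m,n-m\}$, the singular locus of $D_j(W)$ is $D_{j-1}(W)$.

\begin{fact}[Chow \cite{Chow}]\label{fact:chow}
Every automorphism of $G$ either is induced by an element of $\GL(V)$ or, when $n=2m$, has the form $W\mapsto W^\perp$ for a nondegenerate bilinear form on $V$. In both cases, it is induced by a linear automorphism of $\bigwedge^mV$.
\end{fact}

The next result uses our assumption $2\le m\le n-2$.

\begin{fact}[Ochiai \cite{Ochiai}; see also \cite{HM01}]\label{fact:ochiai}
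Let $\sigma$ be a biholomorphism between connected Euclidean open subsets of $G$. If the differential of $\sigma$ maps $D_1(W)$ onto $D_1(\sigma(W))$ for every $W$ in its domain, then $\sigma$ extends to an automorphism of $G$.
\end{fact}

\subsection{Free rational curves}\label{sec:free}

A morphism $h\colon\PP^1\to Y$ to a smooth quasi-projective variety is \emph{free} if $h^*TY\cong\bigoplus_i\mathcal O(a_i)$ with all $a_i\ge0$. Equivalently, the global sections of $h^*TY$ span its fiber at some point.

\begin{fact}[{\cite[Sections II.1 and II.3]{Kollar}}]\label{fact:free}
Fix $y\in Y$. The free morphisms $h\colon\PP^1\to Y$ of a given degree with $h(0)=y$ are parametrized by a smooth quasi-projective scheme. Its tangent space at $h$ is $\{\theta\in H^0(\PP^1,h^*TY)\mid\theta(0)=0\}$.
\end{fact}

\section{General Centers}

We now prove Theorem~\ref{thm:informal}. The only assumption on the center is that it is disjoint from $G$. We factor $\pi$ through the normalization $Y$ of its image:
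\begin{equation}
G\xrightarrow{\ f\ }Y\xrightarrow{\ \nu\ }X.
\end{equation}
The morphism $f$ is finite and surjective, of degree $\deg\pi$. In Section~\ref{sec:lines}, we show that the lines on $Y$ determine one of the varieties $D_j(W)$. In Section~\ref{sec:deck}, we deduce that $f$ is a Galois covering unless $X$ is linear.

\subsection{Lines on the image}\label{sec:lines}

By a \emph{free line} we mean a free morphism $h\colon\PP^1\to\reg Y$ such that $\nu\circ h$ is an isomorphism onto a line. For $y\in\reg Y$, let $\mathcal M_y$ be the scheme of free lines with $h(0)=y$. The directions of these lines give the subvariety
\begin{equation}
\mathcal C_y:=\mathrm{cl}\,\{h'(0)\mid h\in\mathcal M_y\}\subseteq T_yY,
\end{equation}
where $\mathrm{cl}$ denotes the Zariski closure.

\begin{lem}\label{lem:exist}
For general $y\in Y$, the scheme $\mathcal M_y$ is nonempty.
\end{lem}
\begin{proof}
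Since $Y$ is normal and $f$ is finite, the preimage of the singular locus of $Y$ has codimension at least two in $G$. By Kleiman's transversality theorem \cite{Kleiman}, a general translate $\ell$ of a line in $G$ avoids this preimage. Such lines cover a dense open subset of $G$.

The map $h:=f|_\ell$ takes values in $\reg Y$. Since $\ell$ misses the center, $\nu\circ h=\pi|_\ell$ is an isomorphism onto a line. The bundle $TG$ is globally generated, and $df\colon TG|_\ell\to h^*TY$ is an isomorphism at a general point of $\ell$. Hence $h$ is free.
\end{proof}

We fix a dense open set $U\subseteq\reg Y$ such that $f$ is \'etale over $U$, the map $\nu$ identifies $U$ with an open subset of $X$, and $\mathcal M_y\ne\emptyset$ for all $y\in U$. The following invariance property is the heart of the proof; it is the analogue for our setting of the one in \cite{HM99}.

\begin{lem}\label{lem:invariant}
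Let $y\in U$ and $W\in f^{-1}(y)$. Then $df_W^{-1}(\mathcal C_y)=D_j(W)$ for some $j\ge1$.
\end{lem}
\begin{proof}
We identify $T_WG$ with $T_yY$ via $df_W$. As $\mathcal C_y$ is closed and contains a nonzero vector, it suffices to show that it is invariant under the stabilizer of $W$.

First, we exhibit tangent vectors to $\mathcal C_y$. Let $h\in\mathcal M_y$ and $v:=h'(0)$. By Fact~\ref{fact:free}, the differential at $h$ of the map $\mathcal M_y\to\mathcal C_y$ has image
\begin{equation}
T_h^+:=\{\theta'(0)\mid\theta\in H^0(\PP^1,h^*TY),\ \theta(0)=0\}.
\end{equation}
Since $\mathcal M_y$ is smooth, $T_h^+$ lies in the Zariski tangent space of $\mathcal C_y$ at $v$. If $h^*TY=\bigoplus_i\mathcal O(a_i)$, then $T_h^+$ is the fiber at $0$ of the sum of the summands with $a_i\ge1$. The remaining summands are trivial, and their duals account for all global sections of $h^*T^*Y$. Therefore,
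\begin{equation}\label{eq:plus}
T_h^+=\{w\in T_yY\mid\langle\eta(0),w\rangle=0\text{ for all }\eta\in H^0(\PP^1,h^*T^*Y)\}.
\end{equation}

Second, we lift $h$ to $G$. The fiber product $\PP^1\times_YG$ is finite over $\PP^1$, and it is \'etale over $\PP^1$ at the point $o:=(0,W)$. Let $C$ be the normalization of its irreducible component through $o$, and let $\gamma\colon C\to G$ be the induced map. Then $C$ is a connected complete curve, the coordinate of $\PP^1$ is a local coordinate on $C$ at $o$, and $\gamma'(o)=v$. All of $f(\gamma(C))$ lies in $\reg Y$. Hence every $\eta$ as in \eqref{eq:plus} pulls back, via $df$, to a global section $\tilde\eta$ of $\gamma^*T^*G$.

Now let $\xi$ be a global vector field on $G$ that vanishes at $W$. The function $\langle\tilde\eta,\xi\circ\gamma\rangle$ is regular on $C$, so it is constant. Differentiating it at $o$, and using $\xi(W)=0$, gives
\begin{equation}
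\langle\eta(0),d\xi_W(v)\rangle=0,
\end{equation}
where $d\xi_W\in\mathrm{End}(T_WG)$ is the linearization of $\xi$. By \eqref{eq:plus}, we get $d\xi_W(v)\in T_h^+$.

Thus the linear vector field $v\mapsto d\xi_W(v)$ is tangent to $\mathcal C_y$ along a dense subset, and so it preserves the ideal of $\mathcal C_y$. The Lie algebra of the stabilizer of $W$ acts on $T_WG$ by such linearizations. Since the stabilizer is connected, it preserves $\mathcal C_y$.
\end{proof}

\subsection{Covering transformations}\label{sec:deck}

We consider the group
\begin{equation}
\Gamma:=\{\sigma\in\mathrm{Aut}(G)\mid\pi\circ\sigma=\pi\}.
\end{equation}
It acts faithfully on the function field of $G$ and fixes that of $X$, so $|\Gamma|\le\deg\pi$.

\begin{lem}\label{lem:galois}
If $X$ is not a linear space, then $|\Gamma|=\deg\pi$.
\end{lem}
\begin{proof}
Suppose that $\mathcal C_y=T_yY$ for some $y\in U$. Then the lines in $X$ through the smooth point $\nu(y)$ cover a dense subset of the embedded tangent space there. That space is then contained in $X$ and has dimension $d$, so it equals $X$. This contradicts the assumption. Hence $\mathcal C_y\ne T_yY$ for all $y\in U$.

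Let $W,W'$ be two preimages of a point $y\in U$. By Lemma~\ref{lem:invariant}, the linear isomorphism $df_{W'}^{-1}\circ df_W$ maps some $D_j(W)$ onto some $D_{j'}(W')$, where $1\le j<\min\{m,n-m\}$. Comparing dimensions gives $j'=j$. Passing to singular loci $j-1$ times, we see that this isomorphism maps $D_1(W)$ onto $D_1(W')$.

Since $f$ is \'etale over $U$, there is a biholomorphism $\sigma$ between small connected neighborhoods of $W$ and $W'$ with $\sigma(W)=W'$ and $f\circ\sigma=f$. The previous paragraph applies at every point of its domain. By Fact~\ref{fact:ochiai}, $\sigma$ extends to an automorphism of $G$, which lies in $\Gamma$ by the identity theorem. So $\Gamma$ acts transitively on $f^{-1}(y)$, a set of cardinality $\deg\pi$.
\end{proof}

The group $\Gamma$ was determined by Huang, Sottile and Zelenko.

\begin{lem}[\cite{HSZ}]\label{lem:group}
The group $\Gamma$ has order two if $\pi$ is self-adjoint, and it is trivial otherwise.
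\end{lem}

For completeness, we include a proof after the main theorem.

\begin{thm}\label{thm:main}
Let $2\le m\le n-2$, and let $Z\subseteq\bigwedge^mV$ be a linear subspace with $\PP(Z)\cap G=\emptyset$. Then
\begin{equation}
\deg\pi_Z=\begin{cases}
N&\text{if }\operatorname{codim}Z=d+1,\\
2&\text{if }\operatorname{codim}Z>d+1\text{ and }\pi_Z\text{ is self-adjoint},\\
1&\text{otherwise.}
\end{cases}
\end{equation}
\end{thm}
\begin{proof}
If $\operatorname{codim}Z=d+1$, then $X$ is linear and \eqref{eq:degree} applies. Otherwise $X$ is not linear, and we combine Lemmata~\ref{lem:galois} and~\ref{lem:group}.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:group}.}
Let $\sigma\in\Gamma$ be induced by the linear automorphism $\tilde\sigma$ of $\bigwedge^mV$. For every nonzero decomposable $\omega$, we have $\tilde\sigma\omega\equiv\kappa\omega$ modulo $Z$ for a unique scalar $\kappa\neq0$. This scalar is a regular function on $G$, hence constant. In particular, the Pl\"ucker vectors of all fixed points of $\sigma$ have the same eigenvalue under $\tilde\sigma$.

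Suppose that $\sigma$ is induced by $g\in\GL(V)$. As $\Gamma$ is finite, $g$ is diagonalizable. The spans of $m$ vectors from an eigenbasis are fixed points, so all products of $m$ of the $n$ eigenvalues agree. Hence $g$ is scalar. By Fact~\ref{fact:chow}, the group $\mathrm{PGL}(V)$ has index at most two in $\mathrm{Aut}(G)$, and so $|\Gamma|\le2$.

A nontrivial $\sigma\in\Gamma$ therefore has the form $W\mapsto W^\perp$. Since $\sigma^2=\mathrm{id}$, the bilinear form is symmetric or skew-symmetric. Suppose that it is symmetric. Then we may take $\tilde\sigma$ to be the Hodge star, which anticommutes with every orthogonal map $g$ of determinant $-1$. For a maximal isotropic subspace $W$, the fixed points $W$ and $gW$ have opposite eigenvalues, a contradiction. So the form is symplectic and $\pi$ is self-adjoint. Conversely, if $\pi$ is self-adjoint, then $W\mapsto W^\perp$ is a nontrivial element of $\Gamma$.\qed

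\subsection{Projections defined by families of subspaces}

In applications, the center usually comes from a set $\mathcal T\subseteq\Gr(n-m,V)$. Taking the exterior product with a Pl\"ucker vector of $T\in\mathcal T$ gives a linear form $\ell_T$ on $\bigwedge^mV$, which vanishes at $W\in G$ exactly when $W\cap T\ne0$. We call $\mathcal T$ \emph{nondegenerate} if no $W\in G$ meets every $T\in\mathcal T$ nontrivially. In that case, the common kernel of the $\ell_T$ defines a finite projection $\pi_{\mathcal T}$. We write $\operatorname{rk}\mathcal T$ for the dimension of the span of the $\ell_T$.

\begin{cor}\label{cor:family}
Let $\mathcal T$ be nondegenerate. If $\operatorname{rk}\mathcal T=d+1$, then $\deg\pi_{\mathcal T}=N$. Otherwise, $\deg\pi_{\mathcal T}=2$ if all members of $\mathcal T$ are Lagrangian for one symplectic form on $V$, and $\deg\pi_{\mathcal T}=1$ if there is no such form.
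\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, we only need to decide when $\pi_{\mathcal T}$ is self-adjoint. Let $n=2m$, fix a symplectic form, and let $\tilde\sigma$ induce $W\mapsto W^\perp$. Since $W^\perp\cap T\ne0$ is equivalent to $W\cap T^\perp\ne0$, the form $\ell_T\circ\tilde\sigma$ is proportional to $\ell_{T^\perp}$. The projection is invariant precisely when there is a constant $\kappa$ with $\ell_T\circ\tilde\sigma=\kappa\ell_T$ for all $T\in\mathcal T$. This forces $T^\perp=T$. Conversely, $\ell_T$ is an eigenvector for every Lagrangian $T$, and its eigenvalue is constant because the Lagrangian Grassmannian is connected.
\end{proof}

\section{Case Studies}

We return to the three inverse problems from the introduction. The main task that remains is to recognize Case~1 of Theorem~\ref{thm:informal}.

\subsection{Wronski Maps}

Consider an operator
\begin{equation}
L=\partial^n+a_1\partial^{n-1}+\dots+a_n
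\end{equation}
with smooth complex-valued coefficients on an open interval $I$, and let $V:=\ker L$. Holomorphic coefficients are covered by restricting to a segment. The Wronskian is the linear map
\begin{equation}
\Wr\colon\textstyle\bigwedge^mV\to C^\infty(I),\qquad y_1\wedge\dots\wedge y_m\mapsto\det\big(y_j^{(i-1)}\big)_{i,j=1}^m.
\end{equation}
We denote its image by $\mathcal W_{L,m}$. Every $W\in G$ has a basis with distinct finite vanishing orders at a given point, so its Wronskian is nonzero by \eqref{eq:vandermonde} below. The \emph{Wronski map} $\Wr_{L,m}\colon G\to\PP(\mathcal W_{L,m})$ is therefore a projection as in Section~\ref{sec:proj}.

The operators $L$ and $g^{-1}\circ L\circ g$, with $g$ nowhere zero, are called \emph{equivalent}. Their Wronskians differ by the factor $g^m$, so their Wronski maps have the same degree. Every operator is equivalent to one with $a_1=0$. An operator is \emph{self-adjoint} if it equals its formal adjoint.

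\begin{fact}[{\cite[Corollary 1.8 and Theorem 2.9]{HSZ}, as stated in \cite{HPSZ}}]\label{fact:hsz}
If $n=2m$ and $L$ is equivalent to a self-adjoint operator, then $\Wr_{L,m}$ has even degree. If $\Wr_{L,m}$ has degree two, then $n=2m$ and $L$ is equivalent to a self-adjoint operator.
\end{fact}

Let $u,v$ be solutions of $y''+qy=0$ with $uv'-u'v=1$. The forms of degree $n-1$ in $u,v$ are the solutions of a monic operator that depends only on $q$. It has the classical expansion \cite{Wilczynski}
\begin{equation}\label{eq:Lq}
L_q=\partial^n+\tbinom{n+1}{3}\,q\,\partial^{n-2}+\cdots.
\end{equation}
We call $L$ a \emph{symmetric power} if it is equivalent to some $L_q$. Where $u\ne0$, we put $z:=v/u$ and $\partial_z:=u^2\partial$, so that $\partial_zz=1$. Then
\begin{equation}\label{eq:change}
u^{n+1}\circ L_q\circ u^{n-1}=\partial_z^n\quad\text{and}\quad\Wr(u^{n-1}y_1,\dots,u^{n-1}y_m)=u^d\,\wron(y_1,\dots,y_m),
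\end{equation}
where $\wron$ is the Wronskian formed with $\partial_z$. The first identity holds because both sides are monic in $\partial_z$ and annihilate $1,z,\dots,z^{n-1}$. The second follows from the product and chain rules.

\begin{prop}\label{prop:span}
If $L$ is a symmetric power, then $\dim\mathcal W_{L,m}=d+1$. If $L$ is not a symmetric power and $(m,n)\ne(2,4)$, then $\dim\mathcal W_{L,m}\ge d+2$.
\end{prop}

For spans of exponentials as in Example~\ref{ex:exp}, the proposition concerns the number of sums of $m$ distinct elements of $A$. For sets of integers, that special case is Nathanson's inverse theorem \cite{Nathanson}. Before proving the proposition, we use it to answer the two questions from the introduction.

\begin{thm}\label{thm:wronski}
Let $L$ have order $n$, and let $2\le m\le n-2$.
\begin{enumerate}
\item If $L$ is a symmetric power, then $\deg\Wr_{L,m}=N$.
\item If $n=2m$ and $L$ is equivalent to a self-adjoint operator, but is not a symmetric power, then $\deg\Wr_{L,m}=2$.
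\item In all other cases, $\deg\Wr_{L,m}=1$.
\end{enumerate}
In particular, if $n=2m$ and $\deg\Wr_{L,m}>1$, then $L$ is equivalent to a self-adjoint operator.
\end{thm}
\begin{proof}
The first claim follows from Proposition~\ref{prop:span} and Theorem~\ref{thm:main}. If $L$ is not a symmetric power, the same two results bound the degree by two when $(m,n)\ne(2,4)$. For $(m,n)=(2,4)$, this bound holds because $N=2$. Fact~\ref{fact:hsz} now gives the second and third claims. Finally, by \eqref{eq:change}, we have $L_q=u^{-n-1}\circ(u^2\partial)^n\circ u^{1-n}$ on the dense set where $u\ne0$. Taking adjoints gives $L_q^*=(-1)^nL_q$, which proves the last statement.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:span}.}
We write $e_j:=z^j/j!$, and we give $e_{j_1}\wedge\dots\wedge e_{j_m}$ the \emph{weight} $w=\sum_aj_a-\binom m2$. Then
\begin{equation}\label{eq:vandermonde}
\wron(e_{j_1}\wedge\dots\wedge e_{j_m})=\frac{\prod_{a<b}(j_b-j_a)}{\prod_aj_a!}\,z^w.
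\end{equation}
Let $P:=\CC[z]_{<n}$ and $P':=\CC[z]_{\le d}$. By \eqref{eq:vandermonde}, $\wron$ maps $\bigwedge^mP$ onto $P'$. Together with \eqref{eq:change}, this shows that $\mathcal W_{L_q,m}$ is the space of forms of degree $d$ in $u,v$, which proves the first claim.

For the second claim, we may assume $a_1=0$. By \eqref{eq:Lq}, we can choose $q$ such that $L-L_q$ has order $n-s$ with $3\le s\le n$. We pick a point where the leading coefficient of $L-L_q$ takes a value $\beta\ne0$, and we choose $u,v$ with $u=1$ and $v=0$ there. From now on, we work with Taylor series at this point, written in the formal coordinate $z$. This puts $L$ in the Laguerre--Forsyth normal form
\begin{equation}
u^{n+1}\circ L\circ u^{n-1}=\partial_z^n+b\,\partial_z^{n-s}+(\text{terms of lower order}),\qquad b(0)=\beta.
\end{equation}
By \eqref{eq:change}, it suffices to find $d+2$ linearly independent combinations of Wronskians of solutions of this operator in $\CC[[z]]$.

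For $0\le j<n$, let $y_j$ be the solution of the form $e_j+O(z^n)$. Integrating the equation $n$ times gives
\begin{equation}
y_j=e_j-\beta Je_j+O(z^{j+s+1}),\qquad\text{where}\quad Je_j:=\begin{cases}e_{j+s}&\text{if }j+s\ge n,\\0&\text{otherwise.}\end{cases}
\end{equation}
For a linear operator $A$, let $A_*$ denote its extension to the $m$-th exterior power as a derivation. Take $\omega\in\bigwedge^mP$ of weight $w$, and replace each $e_j$ in $\omega$ by $y_j$. The result has Wronskian
\begin{equation}\label{eq:expansion}
\wron(\omega)-\beta\,\wron(J_*\omega)+O(z^{w+s+1}),
\end{equation}
where the first two terms are multiples of $z^w$ and $z^{w+s}$. In particular, each vanishing order $0,\dots,d$ occurs. Let $Z_0\subseteq\bigwedge^mP$ be the kernel of $\wron$, which is a graded subspace, and set $\Psi:=\wron\circ J_*|_{Z_0}$. If $\Psi(Z_0)\not\subseteq P'$, then \eqref{eq:expansion} also gives a nonzero series of order greater than $d$, and we are done. So we assume $\Psi\in\Hom(Z_0,P')$ and derive a contradiction.

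The Lie algebra $\mathfrak{sl}_2$ acts on $P$ through $\partial_z$ and $F:=(n-1)z-z^2\partial_z$. It acts on $P'$ in the same way, with $d$ in place of $n-1$. The map $\wron\colon\bigwedge^mP\to P'$ is equivariant, since the Wronskian is covariant under M\"obius transformations. Hence $\Hom(Z_0,P')$ is a finite-dimensional $\mathfrak{sl}_2$-module.

The commutator $B:=[\partial_z,J]$ sends $e_{n-s}$ to $e_{n-1}$ and all other $e_j$ to zero. Since $\partial_z\circ\wron=\wron\circ(\partial_z)_*$ on all of $\bigwedge^m\CC[z]$, the action of $\partial_z$ on $\Psi$ is
\begin{equation}
\partial_z\cdot\Psi=\wron\circ B_*|_{Z_0}.
\end{equation}
Put $k:=s-1$. On $P$, we have $F^ke_j=\phi_je_{j+k}$ with $\phi_j>0$ for $j\le n-s$, and $F^ke_j=0$ for $j>n-s$. Define $E\in\mathrm{End}(P)$ by $Ee_j:=(\phi_0+\dots+\phi_j)e_{j+s}$ for $j<n-s$, and $Ee_j:=0$ otherwise. Evaluating on each $e_j$ shows that $F^k=\tau B+[\partial_z,E]$, where $\tau:=\phi_0+\dots+\phi_{n-s}$. Therefore,
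\begin{equation}
\wron\circ(F^k)_*|_{Z_0}=\partial_z\cdot\big(\tau\Psi+\wron\circ E_*|_{Z_0}\big).
\end{equation}
The left-hand side is annihilated by $F$, because $(F^k)_*$ commutes with $F_*$. In a finite-dimensional $\mathfrak{sl}_2$-module, the kernel of $F$ meets the image of $\partial_z$ only in zero. So $\wron\circ(F^k)_*$ vanishes on $Z_0$.

We now restrict to weight $d-k$, and put $p:=n-m$. There, $(F^k)_*\omega=\lambda(\omega)\,e_p\wedge\dots\wedge e_{n-1}$ for a linear form $\lambda$. Since $\lambda$ vanishes on the kernel of $\wron$, it is a multiple of the coefficient in \eqref{eq:vandermonde}. That coefficient is positive on every monomial with increasing indices. On the other hand, $\lambda$ is nonzero exactly on the monomials
\begin{equation}\label{eq:hooks}
e_{j-k}\wedge e_p\wedge\dots\wedge\widehat{e_j}\wedge\dots\wedge e_{n-1},\qquad\max\{p,k\}\le j\le\min\{n-1,\,p+k-1\},
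\end{equation}
where its sign is $(-1)^{j-p}$.

If $2\le k\le n-2$, the range in \eqref{eq:hooks} contains two consecutive integers, because $m,p\ge2$. Then $\lambda$ takes both signs, a contradiction. If $k=n-1$, then $\lambda$ is nonzero on exactly one monomial, so there can be no other monomial of weight $d-k$. These monomials correspond to the partitions of $n-1$ that fit in an $m\times p$ rectangle. For $p\ge3$, both $(p,1^{m-1})$ and $(p-1,2,1^{m-2})$ fit, and the case $m\ge3$ is symmetric. Hence $(m,n)=(2,4)$, which we excluded.\qed

\subsection{Pole Placement}

Consider a controllable and observable linear system with $p\ge2$ inputs and $m\ge2$ outputs. We write its strictly proper transfer function as $R(x)Q(x)^{-1}$, with right coprime polynomial matrices $Q$ and $R$. Under a static output feedback $K\in\CC^{p\times m}$, the closed-loop characteristic polynomial is, up to a constant factor,
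\begin{equation}
\chi_K(x)=\det\big(Q(x)-KR(x)\big)=\det\begin{pmatrix}Q(x)&K\\R(x)&I_m\end{pmatrix}.
\end{equation}
Let $T(x)\subseteq\CC^{p+m}$ be the span of the first $p$ columns of this block matrix. Following \cite{BB}, the system is called \emph{nondegenerate} if the family $\mathcal T:=\{T(x)\mid x\in\CC\}$ is.

\begin{cor}\label{cor:pole}
Suppose that the system is nondegenerate, and that the polynomials $\chi_K$ span a space of dimension greater than $mp+1$. If all $T(x)$ are Lagrangian for one symplectic form, then a general $K$ shares its polynomial with exactly one other complex feedback law. Otherwise, a general $K$ is determined by $\chi_K$.
\end{cor}
\begin{proof}
The spans of the last $m$ columns form a dense open subset of $\Gr(m,\CC^{p+m})$, on which $\pi_{\mathcal T}$ is the map $K\mapsto[\chi_K]$. A general fiber of the finite map $\pi_{\mathcal T}$ lies in this open subset. Now apply Corollary~\ref{cor:family}.
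\end{proof}

For instance, a symmetric transfer function satisfies $\chi_K=\chi_{K^\top}$; see \cite{HSZ}. Under the hypotheses of the corollary, this is the only ambiguity for general $K$.

\subsection{Ramification Divisors}

Let $S\subseteq\PP(V)$ be a smooth irreducible variety of dimension $r\ge1$ and codimension $c\ge2$ that lies in no hyperplane. We denote its affine cone by $\hat S$, and we let $\mathcal T$ be the family of tangent spaces $T_x\hat S$ with $x\neq0$. For general $K\in\Gr(c,V)$, the projection $S\to\PP(V/K)\cong\PP^r$ ramifies along the divisor with equation $\ell_{T_x\hat S}(K)=0$. So the map sending $K$ to its ramification divisor is $\pi_{\mathcal T}$.

The family $\mathcal T$ is nondegenerate exactly when \emph{every} $K$ gives a dominant map $S\dashrightarrow\PP(V/K)$. Such varieties are called \emph{incompressible}. For them, Flenner and Manaresi \cite{FM} proved that the ramification divisor determines $K$ up to finitely many choices. Deopurkar, Duryev and Patel \cite{DDP} asked for the number of these choices, and computed it for several varieties of minimal degree. They also suggested that varieties of small codimension might be incompressible. We first confirm this suggestion for smooth varieties.

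\begin{fact}[{Zak \cite[Chapter I]{Zak}}]\label{fact:zak}
The locus where a hyperplane is tangent to $S$ has dimension at most $c-1$. Moreover, the Gauss map $[x]\mapsto T_x\hat S$ is finite.
\end{fact}

\begin{lem}\label{lem:incompressible}
If $r\ge3c-2$, then $S$ is incompressible.
\end{lem}
\begin{proof}
Suppose that the image of $\hat S$ under $\pr\colon V\to V/K$ is dense in a closed cone $\Sigma\ne V/K$. Take a general $x\in\hat S$ and put $y:=\pr(x)\ne0$. The map $\hat S\to\Sigma$ is smooth at $x$, of positive relative dimension. Hence $S\cap\PP(K+\CC x)$ contains an irreducible curve through $[x]$, and this curve meets the hyperplane $\PP(K)$ of $\PP(K+\CC x)$. A branch at an intersection point gives a holomorphic arc $x(t)$ in $\hat S$ with $o:=x(0)\ne0$ and $\pr(x(t))=t^\mu y$, for some $\mu\ge1$.

Since $\hat S$ is smooth at $o$, for each $w\in T_o\hat S$ it contains an arc of the form $x(t)+t^\mu w+O(t^{\mu+1})$. We apply $t^{-\mu}\pr$ and let $t\to0$, to get $y+\pr(w)\in\Sigma$. Thus $\Sigma$ contains the linear space
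\begin{equation}
M:=\CC y+\pr(T_o\hat S).
\end{equation}
Both $T_o\hat S$ and $V/K$ have dimension $r+1$, so the codimension $a$ of $M$ in $V/K$ satisfies $1\le a\le\dim(K\cap T_o\hat S)\le c$.

The preimage of $M$ in $\hat S$ has dimension at least $\dim M+1$ at $x$. So the linear space $\PP(\pr^{-1}M)$, of codimension $a$, meets $S$ in a set with a component of dimension at least $r+1-a$. The intersection is transverse at no point of this component. At each such point, one of the hyperplanes containing $\PP(\pr^{-1}M)$ is therefore tangent to $S$. These hyperplanes form a $\PP^{a-1}$, so one of them is tangent along a set of dimension at least $r+2-2a\ge r+2-2c$. Fact~\ref{fact:zak} then gives $r\le3c-3$.
\end{proof}

The bound is sharp for $c=2$ and $c=3$. Indeed, $\PP^1\times\PP^2\subseteq\PP^5$ and $\Gr(2,\CC^5)\subseteq\PP^9$ have $r=3c-3$, and each lies on a quadric that involves at most $r+1$ coordinates.

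\begin{thm}\label{thm:ram}
Suppose that $r\ge3c-2$, or that $S$ is a curve with $c\ge3$ other than a rational normal curve. Then a general center $K\in\Gr(c,V)$ is determined by its ramification divisor.
\end{thm}
\begin{proof}
Curves are incompressible, so $\mathcal T$ is nondegenerate in both cases by Lemma~\ref{lem:incompressible}. Its members cannot be Lagrangian, since $c\ne r+1$. By Corollary~\ref{cor:family}, it remains to exclude $\operatorname{rk}\mathcal T=d+1$, where $d=c(r+1)$.

Assume first that $r\ge3c-2$, so that $r\ge4$. If $\operatorname{rk}\mathcal T=d+1$, then $\pi_{\mathcal T}$ is a finite map onto $\PP^d$. Any $r+1$ independent forms in the span of the $\ell_T$ then have a common zero set of codimension $r+1\ge5$ in $\Gr(c,V)$. By Fact~\ref{fact:zak}, the Gauss map is an immersion at a general point $[x]$. Hence the form $\ell_{T_x\hat S}$ and its $r$ partial derivatives along $S$ are independent. A determinant vanishes to second order at matrices of corank two, so these forms all vanish on
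\begin{equation}
\{K\in\Gr(c,V)\mid\dim(K\cap T_x\hat S)\ge2\}.
\end{equation}
This Schubert variety has codimension four, a contradiction.

Now let $S$ be a curve. We restrict a local parametrization $x(t)$, away from the inflection points, to a real segment. Its coordinates form a basis of solutions of an operator $L$ of order $c+2\ge5$. The vectors $x(t)\wedge x'(t)$ span a space of dimension $\dim\mathcal W_{L,2}$. If $L$ were a symmetric power, then $S$ would be a rational normal curve. So Proposition~\ref{prop:span} gives $\operatorname{rk}\mathcal T\ge d+2$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} shows that the two known ways for a finite linear projection of a Grassmannian to have degree greater than one are the only ones: it either maps onto a linear space or is self-adjoint of degree two. Theorem~\ref{thm:wronski} translates this into a classification of differential operators. A general $m$-dimensional space of solutions is determined by its Wronskian, unless the operator is a symmetric power or is equivalent to a self-adjoint operator of order $2m$.

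Our argument needs the center to be disjoint from the Grassmannian, because Lemma~\ref{lem:invariant} lifts lines to complete curves on which the projection is everywhere defined. It therefore does not cover degenerate control systems or compressible varieties, such as Veronese surfaces. It would be interesting to know which degrees occur for such centers.

\end{document}
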